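\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
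\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Low-lying Zeros for Individual Number Fields]{Low-lying Zeros of Class Group $L$-functions of Individual Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Peckner computed, under GRH, the 1-level density of the class group $L$-functions of a CM-field over a fixed normal totally real field of class number one, for Fourier support in $(-1,1)$. We allow any totally real base field and extend the support to $(-3/2,3/2)$ for each individual CM-field outside a sparse exceptional set. The density exhibits the transition at $\pm1$ predicted by random matrix theory, and we determine all lower order terms down to a negative power of the discriminant. We also show that for support in $(-1,1)$ the CM hypothesis can be dropped: a large class number is enough.
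\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Zeros of $L$-functions have been compared with eigenvalues of random matrices since Montgomery's work on pair correlation \cite{Mon}. The density conjecture of Katz and Sarnak \cite{KS} asserts that, in a natural family, the zeros near the central point are distributed like the eigenvalues near $1$ in a classical compact group. Write $\hphi(u)=\int\phi(x)e^{-2\pi ixu}dx$. The two 1-level densities that concern us are
\begin{equation}\label{eq:rmt}
\int\phi\,W_{\rm U}=\hphi(0),\qquad
\int\phi\,W_{\rm USp}=\hphi(0)-\frac12\int_{-1}^1\hphi(u)\,du .
\end{equation}
When $\hphi$ is supported in $(-1,1)$, the second is $\hphi(0)-\frac12\phi(0)$. Detecting the cutoff at $\pm1$ requires finer information about primes.

The family of ideal class characters was first studied by Fouvry and Iwaniec \cite{FI}. Under the Generalized Riemann Hypothesis (GRH), they obtained the symplectic density for the individual fields $\Q(\sqrt{-D})$ with support in $(-1,1)$. By averaging over $D$ they reached $(-4/3,4/3)$. Miller and Peckner \cite{MP} extended the first result to the CM-fields over a fixed normal totally real field of class number one. They also studied the first lower order term, under further class number conditions. In the range $(-1,1)$ both papers use the fact that no principal split prime is small enough to contribute. Beyond it such primes do contribute, and they must be counted with a power saving.

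We have two aims. The first is to pass the transition without averaging the density over fields, for an arbitrary totally real base. The second is to find out which hypotheses are really needed below the transition.

\subsection{1-level density}

Let $K$ be a number field of fixed degree and signature $(r_1,r_2)$, with class number $h$, regulator $R_K$ and absolute discriminant $\Delta$. Put $\cL=\log\Delta$, and let $\rho_K$ be the residue of $\zeta_K$ at $1$. Let $\cS_\sigma$ be the space of even Schwartz functions $\phi$ with $\hphi$ supported in $[-\sigma,\sigma]$; these extend to entire functions. The 1-level density of $K$ is
\[
D_K(\phi)=\frac1h\sum_{\chi}\sum_{\gamma_\chi}\phi\Big(\frac{\gamma_\chi\cL}{2\pi}\Big),
\]
where $\chi$ runs over the characters of the class group and $\frac12+i\gamma_\chi$ over the non-trivial zeros of $L(s,\chi)$. Set
\[
g(x)=x^{-1/2}\,\hphi\Big(\frac{\log x}{\cL}\Big),\qquad
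S=\sum_{\fn\ \text{principal}}\Lambda_K(\fn)\,g(\N\fn),
\]
where $\N$ is the absolute norm and $\Lambda_K$ is the von Mangoldt function of $K$. The explicit formula \cite[\S5.5]{IK} and orthogonality of characters give
\begin{equation}\label{eq:explicit}
D_K(\phi)=\hphi(0)+\frac2\cL\Big[\Gamma_K(\phi)+\frac1h\int_0^\infty g(x)\,dx-S\Big].
\end{equation}
Here, with $L_\infty(s)=(\pi^{-s/2}\Gamma(s/2))^{r_1}((2\pi)^{-s}\Gamma(s))^{r_2}$,
\[
\Gamma_K(\phi)=\int_\R\phi(x)\frac{L_\infty'}{L_\infty}\Big(\frac12+\frac{2\pi ix}{\cL}\Big)dx=O(1).
\]

Suppose that $K$ is a quadratic extension of a field $E$, with quadratic character $\eta$ (zero at the ramified primes). We write $\fq$ for a prime of $E$ and $q=\N\fq$. Then $S=S_1+S_2$, where
\begin{equation}\label{eq:S1}
S_1=\sum_{\fq}\ \sum_{\substack{k\ge1\\ \fq^k\cO_K\ \text{principal}}}
(1-\eta(\fq))\frac{\log q}{q^k}\,\hphi\Big(\frac{2k\log q}{\cL}\Big)
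\end{equation}
is the contribution of the ideals extended from $E$, and $S_2$ is the rest.

\subsection{Main results}

Fix any totally real field $F$, with degree $r$, ring of integers $\cO$, class number $h_F$ and discriminant $\Delta_F$. Let $\cF$ be the set of totally imaginary quadratic extensions of $F$, and $\cF(Q)$ the set of those with $\Delta\le Q$. One has $|\cF(Q)|\asymp Q$ for large $Q$ \cite{DW}. For $K\in\cF$ we take $E=F$ in \eqref{eq:S1}. As in \cite{MP}, GRH refers to all Hecke $L$-functions. Implied constants may depend on the degree, $F$, $\sigma$, $\eps$ and $\phi$, but not otherwise on $K$.

\begin{thm}\label{thm:main}
Assume GRH. Let $1\le\sigma<3/2$ and $\eps>0$. There is a set $\mathcal E\subset\cF$ with $|\mathcal E\cap\cF(Q)|\ll Q^{\sigma-1/2+\eps}$ such that, for every $K\in\cF\setminus\mathcal E$ and every $\phi\in\cS_\sigma$,
\begin{equation}\label{eq:main}
D_K(\phi)=\hphi(0)-\frac1{2h_F}\int_{-1}^1\hphi(u)\,du+O\Big(\frac{\log\log\Delta}{\log\Delta}\Big).
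\end{equation}
If $\sigma<1$, then \eqref{eq:main} holds for every $K\in\cF$.
\end{thm}

By \eqref{eq:rmt} the limiting density is $h_F^{-1}W_{\rm USp}+(1-h_F^{-1})W_{\rm U}$. It is symplectic exactly when $h_F=1$. The bound for $\mathcal E$ saves a power of $Q$, so the theorem also applies to almost all members of any subfamily of size $Q^{1-o(1)}$, such as the imaginary quadratic fields of prime discriminant.

To describe the lower order terms, let $\fc$ represent the Steinitz class of $K/F$, so that $\cO_K\simeq\cO\oplus\fc$. For each character $\omega$ of the class group of $F$, and $\Re s>0$, put
\[
B_\omega(s)=\prod_\fq\Big(1+\frac{\eta(\fq)\,(\omega(\fq)q^{1-s}-1)}{(q-1)(q-\eta(\fq))}\Big).
\]
Define
\begin{align*}
G_K(s)&=\frac{(2^r\Delta_F)^s}{\sqrt{\Delta_F}\,h_F\,\rho_K}
\Big(\frac{\sqrt\pi\,\Gamma(\frac s2)}{\Gamma(\frac{s+1}2)}\Big)^{r}
\sum_\omega\omega(\fc)L(s,\omega)B_\omega(s),\\
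I_K(\phi)&=\frac1{2\pi i}\int_{(1/2)}\phi\Big(\frac{s\cL}{4\pi i}\Big)\Delta^{-s/2}G_K(s)\,ds.
\end{align*}

\begin{thm}[Lower Order Terms]\label{thm:lower}
Assume GRH. Let $1\le\sigma<3/2$ and $\eps>0$. There are numbers $e_K\ge0$, independent of $\phi$, with
\[
\sum_{K\in\cF(Q)}e_K^2\ll Q^{\sigma-1/2+\eps},
\]
such that for all $K\in\cF$ and $\phi\in\cS_\sigma$,
\[
D_K(\phi)=\hphi(0)+\frac2\cL\big(\Gamma_K(\phi)-S_1\big)-I_K(\phi)+O(e_K).
\]
\end{thm}

In particular, for any $\delta<\frac12(\frac32-\sigma)$ the error is $O(\Delta^{-\delta})$ for almost all $K$. By Cauchy's inequality, \eqref{eq:main} also holds on average over $K$. Thus already for $F=\Q$ the range $4/3$ of \cite{FI} is improved.

\begin{cor}\label{cor:nonvanishing}
Assume GRH, and let $h_F=1$ and $\delta>0$. For all but $o(Q)$ fields $K\in\cF(Q)$, at least $(8/9-\delta)h$ class group characters of $K$ satisfy $L(1/2,\chi)\ne0$.
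\end{cor}

Our last result has no exceptional set, no CM hypothesis and no fixed base field. Given any number field $K$, consider the subfields of index two over which $K$ is ramified at some finite prime. If there are none, put $\kappa_K=0$. Otherwise let $E$ be one of least absolute discriminant, and let $\kappa_K$ be the proportion of class group characters of $K$ that are trivial on all ideals of $E$.

\begin{thm}\label{thm:general}
Assume GRH. For $n\ge2$ and $0<\sigma<1$ there is $\delta>0$ such that, for every number field $K$ of degree $n$ with $h\ge\Delta^{1/2-\delta}$ and every $\phi\in\cS_\sigma$,
\[
D_K(\phi)=\hphi(0)-\frac{\kappa_K}2\phi(0)+O\big((\log\Delta)^{-\delta}\big).
\]
\end{thm}

There are infinitely many such fields of every signature \cite{ABC}. In odd degree the density is always unitary.

\begin{rek}
One expects \eqref{eq:main} for every field and every $\sigma$, and we do not prove this. Removing the exceptional set for some $\sigma>1$ would require counting the primes $x^2+Dy^2\le D^{\sigma}$ for each $D$. These lie in a sequence almost as sparse as the values of one quadratic polynomial; see \cite{GMPP} for recent work on that problem.
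\end{rek}

\begin{rek}
Theorems \ref{thm:main} and \ref{thm:lower} use GRH only for Hecke characters of $F$. For $F=\Q$ this is the Riemann Hypothesis for Dirichlet $L$-functions, a proof of which has recently been announced (see \cite{Liu} and the references there). For $F\neq\Q$ we also need characters of infinite order which that work does not cover.
\end{rek}

In Section \ref{sec:2} we split the von Mangoldt function into a short divisor sum and a remainder. The divisor sum is evaluated for each field. It cancels the pole of $\zeta_K$ and produces the transition. The remainder is a sum over values of the polynomials $(t^2+m)/4$, and each $m$ belongs to only one field, namely $F(\sqrt{-m})$. A single mean square estimate over $m$ therefore controls all the fields at once. That estimate is a number field analogue of results on sums of a prime and a square due to Mikawa \cite{Mik} and Perelli and Zaccagnini \cite{PZ}; see also Baier and Zhao \cite{BZ}. Its analytic input is proved in Appendix \ref{sec:app}. The treatment of $S_1$ and the norm bound in Lemma \ref{lem:cm} adapt arguments of \cite{FI,MP}. Section \ref{sec:3} proves Theorem \ref{thm:general}.

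\section{Proof of Theorems \ref{thm:main} and \ref{thm:lower}}\label{sec:2}

We use the following consequences of GRH \cite[Theorems 5.15, 5.17 and 5.19]{IK}. Let $\xi$ be a unitary Hecke character of a field of bounded degree. Let $C\ge3$ bound the discriminant of the field, the norm of the modulus of $\xi$, and the archimedean parameters of $\xi$. Then
\begin{equation}\label{eq:lindelof}
L(s,\xi)^{\pm1}\ll(C|s|)^\eps\qquad(\Re s\ge\tfrac12+\eps),
\end{equation}
where for the exponent $+1$ we stay away from a possible pole. If $\xi$ has finite order, then
\begin{equation}\label{eq:pnt}
\sum_{q\le x}\xi(\fq)\log q=\mathbf 1_{\xi=1}\,x+O\big(x^{1/2}\log^2(Cx)\big).
\end{equation}
If it is moreover primitive and non-trivial, then
\begin{equation}\label{eq:edge}
\frac{L'}{L}(1+it,\xi),\ \ \log L(1+it,\xi)\ \ll\ \log\log\big(C(|t|+3)\big).
\end{equation}

We embed $F$ in $\R^r$, where all operations are coordinatewise. We write $\|z\|=\max|z_j|$ and $\N z=\prod|z_j|$. For totally positive $z$ and $\tau\in\R^r$ we put $z^{i\tau}=\prod z_j^{i\tau_j}$. We may assume throughout that $\Delta$ is large and $\eps$ is small.

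\subsection{Lemmas on CM-fields}

Let $K=F(\sqrt\beta)\in\cF$ have relative discriminant $\fd$, so that $\Delta=\Delta_F^2\N\fd$. For $\alpha\in\cO_K\setminus\cO$ put
\[
m(\alpha)=-(\alpha-\bar\alpha)^2=4\alpha\bar\alpha-(\alpha+\bar\alpha)^2 .
\]
This is a totally positive element of $\cO$ depending only on the coset $\alpha+\cO$.

\begin{lem}\label{lem:cm}\leavevmode
\begin{enumerate}
\item We have $m(\alpha)\cO=\fd\ff^2$ for an integral ideal $\ff$. The map $\alpha\mapsto\ff$ induces a bijection from the $\cO^\times$-orbits of non-zero elements of $\cO_K/\cO$ onto the integral ideals in the class of $\fc^{-1}$.
\item We have $\N\alpha\ge4^{-r}\N\fd$. For large $\Delta$ we have $\cO_K^\times=\cO^\times$, and no non-principal ideal of $F$ becomes principal in $K$.
\item There are $O(T^r\Delta^{-1/2})$ non-zero cosets $\alpha+\cO$ with $\|m(\alpha)\|\le T^2$.
\item For squarefree $\fe\subset\cO$, the number of $x\in\cO/\fe$ with $\fe\mid(\alpha+x)(\bar\alpha+x)$ is
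\[
\varrho_\ff(\fe)=\prod_{\fq\mid\fe,\ \fq\nmid\ff}(1+\eta(\fq)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $\alpha\mapsto y=(\alpha-\bar\alpha)/\sqrt\beta$ identifies $\cO_K/\cO$ with a fractional ideal, which we may take as $\fc$. Locally $\cO_K$ has a basis $1,\alpha_0$, of discriminant $(\alpha_0-\bar\alpha_0)^2$. Hence $\fd=\beta\fc^2$ and $\ff=y\fc^{-1}$.

(2) The inequality follows from $4\alpha\bar\alpha\ge m(\alpha)$, valid at every real place. Hence for large $\Delta$ every integer of $K$ of bounded norm lies in $F$. Apply this to units, and to generators of $\fa\cO_K$, where $\fa$ runs over fixed integral representatives of the ideal classes of $F$.

(3) The element $y\in\fc$ lies in a box centered at $0$ of volume $\mathcal V\ll T^r\N\fc/\sqrt{\N\fd}$. A box with sides parallel to the axes and volume less than $\N\fc$ contains at most one point of $\fc$. By slicing, our box contains at most $1+\mathcal V/\N\fc$ points, and one of them is $0$.

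(4) If $\fq\mid\fd\ff$, the monic quadratic $(x+\alpha)(x+\bar\alpha)$ has discriminant zero modulo $\fq$. It then has exactly one root, also in characteristic two. Otherwise $\alpha$ generates $\cO_K$ locally at $\fq$, and there are $1+\eta(\fq)$ roots by Dedekind's theorem.
\end{proof}

\subsection{Evaluation of $S_1$}

The next lemma will also be used in Section \ref{sec:3}.

\begin{lem}\label{lem:S1}
Let $K/E$ be a quadratic extension of number fields of bounded degree, ramified at some finite prime. Let $\kappa$ be the proportion of class group characters of $K$ that are trivial on the ideals of $E$. Then
\[
S_1=\tfrac14\kappa\,\phi(0)\cL+O(\log\cL).
\]
\end{lem}

\begin{proof}
The terms of \eqref{eq:S1} with $k\ge2$ contribute $O(1)$. With $\omega_\chi(\fa)=\chi(\fa\cO_K)$, the others give
\[
\frac1h\sum_\chi\sum_\fq\big(\omega_\chi(\fq)-\omega_\chi\eta(\fq)\big)\frac{\log q}{q}\,\hphi\Big(\frac{2\log q}\cL\Big).
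\]
The primes with $q\le\cL^4$ contribute $O(\log\cL)$. For the rest we use \eqref{eq:pnt} and partial summation. Each character contributes $O(\log\cL)$, and the trivial character has the additional main term $\frac\cL2\int_0^\infty\hphi=\frac14\phi(0)\cL$. Finally, $\omega_\chi\eta$ is ramified, so it is never trivial.
\end{proof}

For $K\in\cF$ and $E=F$, Lemma \ref{lem:cm}(2) gives $\kappa=1/h_F$.

\subsection{Reduction of $S_2$}

By Lemma \ref{lem:cm}(2), $S_2$ is the sum of $\Lambda_K(\alpha)g(\N\alpha)$ over $\alpha\in(\cO_K\setminus\cO)/\cO^\times$, and none of these ideals $(\alpha)$ is extended from $F$. Let $\Lambda=\Lambda_F$. Then $\Lambda_K(\alpha)=\Lambda(\alpha\bar\alpha)$, unless $(\alpha)=\fq^j\fp^k$ with $\fq\cO_K=\fp\bar\fp$ split and $j,k\ge1$. In that case $\fa\fp^k$ is principal for one of the fixed class representatives $\fa$, and its generators lie outside $F$. Hence $q^k\gg\Delta$. Replacing $\Lambda_K(\alpha)$ by $\Lambda(\alpha\bar\alpha)$ therefore costs
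\[
\ll\Delta^{-1/2}\sum_{q\le\Delta^\sigma}\frac{\log q}q\ll\cL\Delta^{-1/2}.
\]

Fix a smooth function $\psi$ on $\R_{>0}^r$ which is homogeneous of degree zero, has compact support modulo scaling, and satisfies $\sum_{\vartheta\in\cO^\times}\psi(\vartheta^2z)=1$. Fix a smooth $w$ supported in $[1/2,2]$ with $\sum_{j\in\mathbb Z}w(x/2^j)=1$ for $x>0$. Put $g_X(x)=g(x)w(x/X)$.

Let $Q/2<\Delta\le Q$, where $Q$ is a power of two. Let $X$ run over the powers of two in $[c_FQ,2Q^\sigma]$, with $c_F>0$ so small that $\sum_Xg_X(x)=g(x)$ for all $x\ge4^{-r}\N\fd$. For each $X$ set
\[
T=X^{1/(2r)},\qquad Z=X^{1/2-\eps},
\]
and write $\Lambda=\Lambda^\sharp+\Lambda^\flat$, where
\[
\Lambda^\sharp(\fn)=-\sum_{\substack{\fe\mid\fn\\ \N\fe\le Z}}\mu(\fe)\log\N\fe,\qquad
\Lambda^\flat(\fn)=-\sum_{\substack{\fe\mid\fn\\ \N\fe>Z}}\mu(\fe)\log\N\fe .
\]
We obtain
\begin{equation}\label{eq:split}
S_2=\sum_X(S_X^\sharp+S_X^\flat)+O(\cL\Delta^{-1/2}),
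\end{equation}
where, for $*\in\{\sharp,\flat\}$,
\[
S_X^{*}=\sum_{\alpha\in\cO_K\setminus\cO}\Lambda^{*}(\alpha\bar\alpha)\,\psi(\alpha\bar\alpha)\,g_X(\N\alpha).
\]

We first show that $S^\flat_X$ is small for most fields.

\begin{prop}\label{prop:meansquare}
Let $V$ be smooth and supported in a fixed compact set $\Omega\subset\R_{>0}^r$. Let $\|V\|$ bound its partial derivatives of order at most $4r$. For totally positive $m\in\cO$ put
\[
\cR(m)=\sum_{\substack{t,n\in\cO\\4n-t^2=m}}\Lambda^\flat(n)V(n/T^2).
\]
Then $\sum_m|\cR(m)|^2\ll\|V\|^2X^{3/2+O(\eps)}$.
\end{prop}

\begin{proof}
Since $m$ is totally positive, only $\|t\|\ll T$ occur. We may thus insert a factor $W(t/T)$, with a fixed real $W\in C_c^\infty(\R^r)$, and then extend the sum to all $m\in\cO$ by positivity. Opening the square leads to the equation $t_1^2-t_2^2=4(n_1-n_2)$. The numbers $u=(t_1-t_2)/2$ and $v=(t_1+t_2)/2$ have sum $t_1$ and product $n_1-n_2$, so they lie in $\cO$. Hence $\sum_m|\cR(m)|^2\le\sum_{u\in\cO}\Sigma(u)$, where
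\begin{multline*}
\Sigma(u)=\sum_{\substack{v,n_1,n_2\in\cO\\n_1-n_2=uv}}\Lambda^\flat(n_1)\Lambda^\flat(n_2)\\
\times W\Big(\frac{v+u}T\Big)W\Big(\frac{v-u}T\Big)V\Big(\frac{n_1}{T^2}\Big)\overline V\Big(\frac{n_2}{T^2}\Big).
\end{multline*}
Only $\|u\|,\|v\|\ll T$ contribute. The divisor bound gives $\Sigma(0)\ll\|V\|^2X^{3/2+\eps}$.

Let $u\ne0$ and $\delta=u/T\in\R^r$. As $\N u\ge1$, we have $X^{-1/2}\ll|\delta_j|\ll1$ for each $j$. Define $a,c\in\R^r$ by $n_2=T^2e^a$ and $n_1=T^2e^{a+\delta c}$. Then
\[
v/T=e^a(e^{\delta c}-1)/\delta .
\]
Regard the product of the four weights as a function $\Phi(a,c)$. On its support $a$ and $\delta c$ are bounded, so $|c_j|\asymp|v_j|/T\ll1$. Its derivatives of order at most $4r$ are $O(\|V\|^2)$, uniformly in $\delta$. Consequently
\[
\Phi(a,c)=\iint\widetilde\Phi(\lambda,\lambda')e^{i(\lambda\cdot a+\lambda'\cdot c)}d\lambda\,d\lambda',
\qquad
\widetilde\Phi\ll\frac{\|V\|^2}{(1+\|\lambda\|+\|\lambda'\|)^{4r}} .
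\]
Up to a constant of modulus one, the exponential equals $n_1^{i\tau}n_2^{-i\tau'}$ with $\tau=\lambda'/\delta$ and $\tau'=\tau-\lambda$. Both vectors are $O(X(1+\|\lambda\|+\|\lambda'\|))$.

Before substituting this integral, insert the factors $V_0(n_1/T^2)V_0(n_2/T^2)$, where $V_0\in C_c^\infty(\R_{>0}^r)$ is fixed, real, and equal to $1$ on $\Omega$. The variables $n_1,n_2$ are now linked only by the congruence $n_1\equiv n_2\pmod u$. Cauchy's inequality and Lemma \ref{lem:variance} give
\[
\Sigma(u)\ll\|V\|^2X^{O(\eps)}\Big(X+\frac{X^2}{Z\,\N u}\Big).
\]
There are $O(X^{1/2})$ values of $u$. Each principal ideal has $O((\log X)^{r-1})$ generators with $\|u\|\ll T$, so $\sum_{u\neq0}1/\N u\ll(\log X)^r$. Since $Z=X^{1/2-\eps}$, the proposition follows.
\end{proof}

\begin{lem}\label{lem:flat}
We have $S_X^\flat\ll e_{K,X}$, where the $e_{K,X}$ do not depend on $\phi$ and
\[
\sum_{Q/2<\Delta\le Q}e_{K,X}^2\ll X^{1+O(\eps)}Q^{-1/2}.
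\]
\end{lem}

\begin{proof}
For $V$ as in Proposition \ref{prop:meansquare}, put
\[
\cR_K(V)=\sum_{\alpha\in\cO_K\setminus\cO}\Lambda^\flat(\alpha\bar\alpha)V(\alpha\bar\alpha/T^2).
\]
The map $\alpha\mapsto(t,n)=(\alpha+\bar\alpha,\alpha\bar\alpha)$ is two-to-one onto the pairs in $\cO^2$ with $F(\sqrt{t^2-4n})=K$. Hence
\[
\cR_K(V)=2\sum_{m:\ F(\sqrt{-m})=K}\cR(m).
\]
By Lemma \ref{lem:cm}(3), this sum has $O((X/Q)^{1/2})$ non-zero terms. Each $m$ occurs for only one $K$. So Cauchy's inequality gives
\begin{equation}\label{eq:sieve}
\sum_{Q/2<\Delta\le Q}|\cR_K(V)|^2\ll\Big(\frac XQ\Big)^{1/2}\sum_m|\cR(m)|^2\ll\|V\|^2\,\frac{X^{2+O(\eps)}}{Q^{1/2}}.
\end{equation}

The weight $g$ depends on $K$ through $\cL$. We separate this dependence by writing
\[
g(x)=\frac\cL{2\pi}\int_\R\phi\Big(\frac{y\cL}{2\pi}\Big)x^{-1/2-iy}\,dy .
\]
Let $V_y(z)=\psi(z)w(\N z)(\N z)^{-1/2-iy}$, so that $\|V_y\|\ll(1+|y|)^{4r}$. As $\phi$ decays rapidly,
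\[
S_X^\flat\ll e_{K,X}:=\frac{\log Q}{\sqrt X}\int_\R\frac{|\cR_K(V_y)|}{(1+|y|)^{4r+2}}\,dy .
\]
Minkowski's inequality and \eqref{eq:sieve} finish the proof.
\end{proof}

\subsection{Evaluation of $S_2$}

We now evaluate $S_X^\sharp$ for every field. Let $P(z)=\prod_{j}(1+z_j^2)$ for $z\in\R^r$, and put
\begin{gather*}
J(y)=y\int_{\R^r}g(y^2P(z))\,dz,\qquad y_\ff=2^{-r}\,\N\ff\,\sqrt{\N\fd},\\
\fS(\ff)=\frac1{\rho_K}\prod_\fq\frac{1-\varrho_\ff(\fq)/q}{(1-1/q)(1-\eta(\fq)/q)} .
\end{gather*}

\begin{lem}\label{lem:sharp}
We have $\sum_XS_X^\sharp=M_K+O(Q^{\sigma/4-1/2+O(\eps)})$, where
\[
M_K=\Delta_F^{-1/2}\sum_{\ff\sim\fc^{-1}}\fS(\ff)J(y_\ff).
\]
\end{lem}

\begin{proof}
Split $S_X^\sharp$ into cosets $\alpha+\cO$. With $t=\alpha+\bar\alpha$ and $m=m(\alpha)$ we have $(\alpha+x)(\bar\alpha+x)=(x+t/2)^2+m/4$. As a function of $x$, the weight is therefore $X^{-1/2}U((x+t/2)/T)$, where $U$ has bounded support and bounded derivatives of each order.

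Open $\Lambda^\sharp$. By Lemma \ref{lem:cm}(4), $x$ runs over $\varrho_\ff(\fe)$ classes modulo $\fe$, and we apply Poisson summation to each. Non-zero vectors of the dual lattice of $\fe$ have norm $\gg1/Z$. After scaling by $T$ they have length $\gg X^{\eps/r}$, so the non-zero frequencies contribute $O(X^{-1})$ in total. The zero frequency for one class is
\[
\frac1{\N\fe\,\sqrt{\Delta_F}}\int_{\R^r}\psi(x^2+m/4)\,g_X\big(\N(x^2+m/4)\big)\,dx .
\]
Multiplying the coset by a unit $\vartheta$ replaces $m$ by $\vartheta^2m$. After the substitution $x\mapsto\vartheta x$, summing over $\vartheta$ removes $\psi$. Now put $x=\frac12\sqrt m\,z$ and use Lemma \ref{lem:cm}(1). We get
\[
S_X^\sharp=\Delta_F^{-1/2}\sum_{\ff\sim\fc^{-1}}\fS_Z(\ff)J_X(y_\ff)+O(X^{-1}),
\]
where $J_X$ is defined like $J$ with $g_X$ in place of $g$, and
\[
\fS_Z(\ff)=-\sum_{\N\fe\le Z}\frac{\mu(\fe)\varrho_\ff(\fe)\log\N\fe}{\N\fe}.
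\]
Here $J_X(y_\ff)\ll\cL^r$, and it vanishes unless $\N\ff\ll(X/Q)^{1/2}$.

Let $H(s)=\sum_\fe\mu(\fe)\varrho_\ff(\fe)\N\fe^{-s}$. The Euler factors of $H(s)\zeta_K(s)$ are $1+O(q^{-2\Re s})$ for $\fq\nmid\ff$, and $1+O(q^{-\Re s})$ for $\fq\mid\ff$. Since $\zeta_K(s)=\zeta_F(s)L(s,\eta)$, it follows from \eqref{eq:lindelof} that $H$ is holomorphic and $O((Q|s|)^\eps)$ for $\Re s\ge\frac12+\eps$. Also $H'(1)=\fS(\ff)$. Perron's formula gives $\fS_Z(\ff)=\fS(\ff)+O(Z^{-1/2}Q^{O(\eps)})$. Replacing $\fS_Z$ by $\fS$ thus costs $O(X^{1/4}Q^{-1/2+O(\eps)})$. Finally $\sum_XJ_X(y_\ff)=J(y_\ff)$, because $y_\ff^2\ge4^{-r}\N\fd$.
\end{proof}

\begin{lem}\label{lem:MK}
We have $M_K=\frac1h\int_0^\infty g(x)\,dx+\frac\cL2I_K(\phi)$.
\end{lem}

\begin{proof}
For $\Re s>0$, the substitution $y^2P(z)=\Delta^u$ gives
\begin{align*}
\int_0^\infty J(y)y^{s-1}dy&=\frac\cL2\int_\R\hphi(u)\Delta^{su/2}du\int_{\R^r}P(z)^{-(1+s)/2}dz\\
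&=\frac\cL2\,\phi\Big(\frac{s\cL}{4\pi i}\Big)\Big(\frac{\sqrt\pi\,\Gamma(\frac s2)}{\Gamma(\frac{s+1}2)}\Big)^r.
\end{align*}
Write $\eta=\eta(\fq)$ and $b=\omega(\fq)q^{-s}$. The Euler factor of $\rho_K\sum_\ff\fS(\ff)\omega(\ff)\N\ff^{-s}$ at $\fq$ is
\[
\frac q{q-\eta}\Big(1-\frac\eta{q-1}+\frac b{1-b}\Big)=\frac1{1-b}\Big(1+\frac{\eta(qb-1)}{(q-1)(q-\eta)}\Big).
\]
So this series equals $L(s,\omega)B_\omega(s)$. Detecting the class of $\ff$ by the characters $\omega$ and applying Mellin inversion, we find
\[
M_K=\frac\cL2\cdot\frac1{2\pi i}\int_{(2)}\phi\Big(\frac{s\cL}{4\pi i}\Big)\Delta^{-s/2}G_K(s)\,ds .
\]

Move the contour to $\Re s=1/2$. The only pole crossed is at $s=1$ and comes from $\omega=1$. Note that $B_1(1)=1$. As $\cO_K^\times=\cO^\times$, we have $R_K=2^{r-1}R_F$, and the class number formulas read
\begin{equation}\label{eq:cnf}
\rho_F=\frac{2^{r-1}h_FR_F}{\sqrt{\Delta_F}},\qquad
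\rho_K=\frac{(2\pi)^r\,h\,2^{r-1}R_F}{2\sqrt\Delta}.
\end{equation}
Hence $G_K$ has residue $(2\pi)^r\sqrt{\Delta_F}\,\rho_F/(h_F\rho_K)=2\sqrt\Delta/h$. The pole contributes $\frac\cL h\phi(\frac{\cL}{4\pi i})=\frac1h\int_0^\infty g$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Insert \eqref{eq:split} and Lemmas \ref{lem:flat}, \ref{lem:sharp} and \ref{lem:MK} into \eqref{eq:explicit}. The terms $\frac1h\int g$ cancel. This gives the stated formula with
\[
e_K=\sum_Xe_{K,X}+Q^{\sigma/4-1/2+O(\eps)} .
\]
There are $O(\log Q)$ values of $X$ and $O(Q)$ fields, so
\[
\sum_{Q/2<\Delta\le Q}e_K^2\ll Q^{O(\eps)}\big(Q^{\sigma-1/2}+Q^{\sigma/2}\big)\ll Q^{\sigma-1/2+O(\eps)}.
\]
Sum over the dyadic ranges and rescale $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\sigma<1$, then $S_2=0$ by Lemma \ref{lem:cm}(2). Also $\frac1h\int g\ll\Delta^{(\sigma-1)/2+\eps}$, by \eqref{eq:cnf} and \eqref{eq:lindelof}. The result follows from \eqref{eq:explicit} and Lemma \ref{lem:S1}.

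Let $\sigma\ge1$. Apply Theorem \ref{thm:lower} with $\eps/2$, and let $\mathcal E$ be the set of $K$ with $e_K>1/\cL$. This set has the required size. By Lemma \ref{lem:S1} we have $\frac2\cL S_1=h_F^{-1}\int_0^\infty\hphi+O(\log\cL/\cL)$. It remains to show that
\begin{equation}\label{eq:IK}
I_K(\phi)=-\frac1{h_F}\int_1^\infty\hphi(u)\,du+O\Big(\frac{\log\cL}\cL\Big).
\end{equation}

Write $B_\omega(s)=L(1+s,\omega\eta)A_\omega(s)$. For $\Re s\ge-1/4$ the Euler factors of $A_\omega$ are $1+O(q^{-3/2})$. So $A_\omega$ is holomorphic and bounded there, uniformly in $K$. Each Euler factor of $A_1(0)$ equals $1$. Since $\rho_K=\rho_FL(1,\eta)$, we have
\[
G_K(s)=\sum_\omega\omega(\fc)\,C_\omega(s)A_\omega(s)\frac{L(1+s,\omega\eta)}{L(1,\eta)},
\]
where $C_\omega$ does not depend on $K$ and has polynomial growth in vertical strips. For $\omega\ne1$ it is entire, because $\Gamma(s/2)^rL(s,\omega)$ is. In $\Re s<1$ the only pole of $C_1$ is at $0$. From $\zeta_F(s)\sim-\frac12h_FR_Fs^{r-1}$ and \eqref{eq:cnf}, this pole is simple with residue $-1/h_F$.

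Thus $G^*(s)=G_K(s)+1/(h_Fs)$ is holomorphic in $-1/4<\Re s<1$. By Mellin inversion, the term $-1/(h_Fs)$ gives the main term of \eqref{eq:IK}. In the integral of $G^*$ we move to the line $s=it$.

Suppose $|t|\le\cL^{-1/2}$. By \eqref{eq:edge},
\[
L(1+it,\omega\eta)=L(1,\omega\eta)\big(1+O(|t|\log\cL)\big).
\]
For $\omega\ne1$, \eqref{eq:pnt} and partial summation give
\[
\Big|\frac{L(1,\omega\eta)}{L(1,\eta)}\Big|\ll\exp\Big(\sum_{q\le\cL^4}\frac{1-\Re\,\omega(\fq)}q\Big)\ll\log\cL .
\]
Hence $G^*(it)\ll\log\cL$, and this range contributes $O(\log\cL/\cL)$. For $|t|>\cL^{-1/2}$, \eqref{eq:edge} gives $G^*(it)\ll(\cL(1+|t|))^{O(1)}$. The rapid decay of $\phi(t\cL/4\pi)$ makes this range negligible, and \eqref{eq:IK} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonvanishing}]
As $h_F=1$, every ideal $\fn\bar\fn$ is principal, so $L(s,\chi)=L(s,\bar\chi)$. The different of $K$ is the product of $\fc\sqrt\beta\,\cO_K$ and the different of $F$, so it is principal. All root numbers are therefore $+1$, and central zeros have even order.

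Let $1\le\sigma<3/2$. Choose non-negative $\phi\in\cS_\sigma$ with $\phi(0)=1$ and with $\hphi(u)$ uniformly close to $\sigma^{-2}\max(\sigma-|u|,0)$. The main term of \eqref{eq:main} is then as close as we wish to $1/(2\sigma^2)$. The proportion of $\chi$ with $L(1/2,\chi)=0$ is at most $D_K(\phi)/2$, and $1/(4\sigma^2)\to1/9$ as $\sigma\to3/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:3}

Let $K$ have degree $n$ and large discriminant, and let $E$ be the subfield in the definition of $\kappa_K$. Call an integral ideal of $K$ \emph{primitive} if it is not divisible by $\fq\cO_K$ for any prime $\fq$ of $E$. Two primitive ideals whose ratio is generated by an element of $E$ are equal. If there is no $E$, we call every ideal primitive and put $S_1=0$, $S_2=S$. Set
\[
\theta=\min(1-\sigma,1/100),\qquad\delta=\theta^2/(32n^2).
\]

\subsection{A lemma on principal ideals}

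The following count replaces Lemma \ref{lem:cm}(2). It rests on a Clifford-type bound for lattice points (compare \cite{Gr,FHM}), together with an analysis of when that bound is nearly attained.

\begin{lem}\label{lem:count}
For $\Delta^\theta\le X\le\Delta^{1-\theta}$, there are $O(R_KX^{1/2}\Delta^{-4\delta})$ primitive principal ideals of norm at most $X$.
\end{lem}

\begin{proof}
Let $\|\cdot\|$ be the supremum norm on $K\otimes\R$. Non-zero vectors of the logarithmic unit lattice have length $\gg1$, so its quotient torus is covered by $O(R_K)$ unit balls. Hence there are $O(R_K)$ elements $a\in K\otimes\R$ of norm $1$ such that each principal ideal of norm at most $X$ has a generator in one of the boxes $\|a\alpha\|\ll X^{1/n}$. Fix one such $a$. Put $B=\Delta^{1/n}$ and $X=\Delta^x$.

Let $\mu_1\le\dots\le\mu_n$ be the successive minima of $a\cO_K$. Then $\mu_1\ge1$, and $\prod\mu_i\asymp B^{n/2}$ by Minkowski's theorem. The dual lattice for the trace form is $a^{-1}\mathfrak D^{-1}$, where $\mathfrak D$ is the different. Its minima $\mu_i^*$ satisfy $\mu_1^*\ge1/B$. Mahler's relation $\mu_i\mu^*_{n+1-i}\asymp1$ \cite[Chapter VIII]{Ca} gives $\mu_n\ll B$. So $\mu_i\asymp B^{l_i}$, with $0\le l_1\le\dots\le l_n\le1$ and $\sum l_i=n/2+O(1/\cL)$.

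The box contains $O(\prod_i\max(1,B^x/\mu_i))$ lattice points, and
\[
\max(0,x-l_i)=x(1-l_i)-\min\big(l_i(1-x),\,x(1-l_i)\big).
\]
Let $\lambda=\theta/(8n)$. If some $l_i$ lies in $[\lambda,1-\lambda]$, the number of points is $\ll X^{1/2}B^{-\theta\lambda}=X^{1/2}\Delta^{-4\delta}$, as required.

Otherwise $n=2k$ is even, and exactly $k$ of the $l_i$ are less than $\lambda$. Choose independent $b_1,\dots,b_k\in\cO_K$ with $\|ab_j\|\ll B^\lambda$, and independent $b_1^*,\dots,b_k^*\in\mathfrak D^{-1}$ with $\|a^{-1}b_l^*\|\ll B^{\lambda-1}$. The numbers $f_i=\N(b_1)b_i/b_1$ lie in $\cO_K$ and satisfy $\|f_i\|\ll B^{n\lambda}$. The integers $\operatorname{Tr}(f_ib_jb_l^*)$ are $O(B^{(n+2)\lambda-1})$, so they vanish.

Taking $i=1$ shows that the $\Q$-span of the $b_j$ is the annihilator of the $b_l^*$. Taking general $i$ shows that this span is stable under each $f_i$. Therefore the $f_i$ span a subfield of degree $k$, whose discriminant is $\ll B^{2kn\lambda}=\Delta^{\theta/8}$. Comparing discriminants, $K$ is ramified over this subfield at a finite prime. So $E$ exists and $\Delta_E\ll\Delta^{\theta/8}$.

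By the bound for the last minimum, applied to $E$, the ring $\cO_E$ has $k$ independent elements of size $\ll\Delta_E^{2/n}$. If the box contains two elements of $\cO_K$ independent over $E$, it follows that $\mu_n\ll X^{1/n}\Delta_E^{2/n}$. The number of points is then $\ll X\Delta_E^2\Delta^{-1/2}\ll X^{1/2}\Delta^{-\theta/4}$. If it does not, the box accounts for at most one primitive ideal, and $1\le X^{1/2}\Delta^{-\theta/2}$. Both bounds suffice.
\end{proof}

\subsection{Evaluation of $S_2$}

Landau's bound $hR_K\ll\Delta^{1/2}\cL^{n-1}$ and the hypothesis on $h$ give $R_K\ll\Delta^{2\delta}$. Lemma \ref{lem:count} then yields
\begin{equation}\label{eq:window}
\sum_{\substack{\fm\ \text{primitive and principal}\\ \Delta^\theta\le\N\fm\le\Delta^{1-\theta}}}\N\fm^{\delta-1/2}\ll\Delta^{-\delta}.
\end{equation}
The powers $\fp^k$ with $k\ge3$ contribute $O(1)$ to $S_2$. All other ideals in $S_2$ are primitive. By \eqref{eq:window}, those of norm at least $\Delta^\theta$ also contribute $O(1)$.

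Divide the remaining ideals into $2n$ sets, each containing at most one ideal above any rational prime. We claim that each such set $\mathcal P$ satisfies
\begin{equation}\label{eq:small}
\sum_{\fn\in\mathcal P}\N\fn^{\delta-1/2}\log\N\fn\le\cL/2 .
\end{equation}
If not, then since the terms are bounded we may shrink $\mathcal P$ until the sum is $\cL/2+O(1)$. Form a random product $\fm$ by including each $\fn\in\mathcal P$ independently with probability $\N\fn^{\delta-1/2}$. Then $\fm$ is primitive and principal, and any given value of $\fm$ has probability at most $\N\fm^{\delta-1/2}$. The variable $\log\N\fm$ has mean $\cL/2+O(1)$ and variance at most $\theta\cL^2$. By Chebyshev's inequality it lies in $[\theta\cL,(1-\theta)\cL]$ with probability at least $1/2$. This contradicts \eqref{eq:window} and proves the claim.

We bound the terms with $\N\fn\le\cL$ trivially and the others by \eqref{eq:small}. This gives
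\[
S_2\ll\cL^{1/2}\log\cL+\cL^{1-\delta}\ll\cL^{1-\delta}.
\]
Moreover $\frac1h\int g\ll\Delta^{\delta-\theta/2}$. Theorem \ref{thm:general} now follows from \eqref{eq:explicit} and Lemma \ref{lem:S1}. \qed

\appendix
\section{The variance of $\Lambda^\flat$ in residue classes}\label{sec:app}

Here we prove the estimate used in Proposition \ref{prop:meansquare}. The notation is that of Section \ref{sec:2}.

\begin{lem}\label{lem:variance}
Assume GRH and fix $V_0\in C_c^\infty(\R_{>0}^r)$. Let $0\ne u\in\cO$ with $\N u\ll X^{1/2}$, and let $\tau\in\R^r$. Put $b(n)=\Lambda^\flat(n)V_0(n/T^2)n^{i\tau}$ and $C=X(1+\|\tau\|)$. Then
\[
\sum_{a\bmod u}\Big|\sum_{n\equiv a\ (u)}b(n)\Big|^2\ll C^{O(\eps)}\Big(X+\frac{X^2}{Z\,\N u}\Big).
\]
\end{lem}

\begin{proof}
Sort the classes $a$ by the ideal $\fg=(a,u)$, which takes $O(X^\eps)$ values. Put $\fu=u\fg^{-1}$, and choose a totally positive $n_0\in\fg$ with $n_0\fg^{-1}$ prime to $u$. The map $n\mapsto n/n_0$ identifies the classes belonging to $\fg$ with $(\cO/\fu)^\times$. By Parseval's identity, these classes contribute
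\[
\frac1{|(\cO/\fu)^\times|}\sum_{\chi\bmod\fu}|\Psi(\chi)|^2,\qquad
\Psi(\chi)=\sum_{n\in\fg}b(n)\chi(n/n_0).
\]
Since $|(\cO/\fu)^\times|\gg X^{-\eps}\N u/\N\fg$, it suffices to prove
\begin{equation}\label{eq:Psi}
\Psi(\chi)\ll C^{O(\eps)}\Big(X^{1/2}+\mathbf 1_{\chi=1}\frac X{\sqrt{Z\,\N\fg}}\Big).
\end{equation}

We first pass to Hecke characters. Let $U^+$ be the group of totally positive units, so that $\log U^+$ is a lattice in $\mathcal H=\{\ell\in\R^r:\sum\ell_j=0\}$. For totally positive $n$, Poisson summation on this lattice gives
\[
\sum_{\vartheta\in U^+}\chi(\vartheta)V_0(\vartheta n/T^2)(\vartheta n)^{i\tau}=\sum_\nu V_\nu(\N n/X)\,n^{i\nu}.
\]
Here $\nu$ runs over the elements of $\tau+\mathcal H$ with $\chi(\vartheta)\vartheta^{i\nu}=1$ for all $\vartheta\in U^+$. These form a translate of a fixed lattice. The function $V_\nu(y)$ is a fixed constant times $\int_{\mathcal H}V_0(y^{1/r}e^\ell)e^{i(\tau-\nu)\cdot\ell}d\ell$. It is supported in a fixed compact subset of $\R_{>0}$, and each of its derivatives is $O_A((1+\|\nu-\tau\|)^{-A})$.

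For each $\nu$, the rule $(x)\mapsto\chi(x)x^{i\nu}$, with $x$ totally positive and prime to $\fu$, defines a character of the narrowly principal ideals prime to $\fu$. Its extensions $\xi$ to all ideals prime to $\fu$ are Hecke characters modulo $\fu$. The average over these $\xi$ of $n_0^{i\nu}\,\bar\xi(n_0\fg^{-1})\,\xi(\fm)$ equals $\chi(n/n_0)n^{i\nu}$ if $\fg\fm=(n)$ with $n$ totally positive, and is zero otherwise. Therefore
\begin{equation}\label{eq:hecke}
|\Psi(\chi)|\le\sum_\nu\max_\xi\Big|\sum_\fm\Lambda^\flat(\fg\fm)\,\xi(\fm)\,V_\nu\Big(\frac{\N(\fg\fm)}X\Big)\Big|.
\end{equation}

A squarefree divisor of $\fg\fm$ is uniquely of the form $\fe_1\fe_2$ with $\fe_1\mid\fg$, $\fe_2\mid\fm$ and $(\fe_2,\fg)=1$. Hence $\sum_\fm\Lambda^\flat(\fg\fm)\xi(\fm)\N\fm^{-s}=-L(s,\xi)M(s)$, where
\[
M(s)=\sum_{\fe_1\mid\fg}\mu(\fe_1)\sum_{\substack{\N\fe_2>Z/\N\fe_1\\(\fe_2,\fg)=1}}\frac{\mu(\fe_2)\xi(\fe_2)\log\N(\fe_1\fe_2)}{\N\fe_2^s}.
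\]
Put $C_\nu=X(1+\|\nu\|)$. By \eqref{eq:lindelof} and Perron's formula,
\[
\sum_{\N\fe\le y,\ (\fe,\fg)=1}\mu(\fe)\xi(\fe)\N\fe^{-it}\ll y^{1/2+\eps}\big(C_\nu(1+|t|)\big)^\eps.
\]
By partial summation, $M(s)$ is holomorphic and $O((C_\nu|s|)^{O(\eps)})$ for $\Re s\ge\frac12+2\eps$. On the line $\Re s=1$ the same bound holds with an extra factor $(\N\fg/Z)^{1/2}$.

Apply Mellin inversion to the inner sum in \eqref{eq:hecke}, and move the contour to $\Re s=\frac12+2\eps$. By \eqref{eq:lindelof} and the decay of $V_\nu$, the integrals on this line sum over $\nu$ to $O(C^{O(\eps)}X^{1/2})$. A pole is crossed only when $\xi(\fm)=\N\fm^{it_0}$ for some real $t_0$ and all $\fm$ prime to $\fu$. By weak approximation this forces $\chi=1$. The pole of $L(s,\xi)$ is then at $1+it_0$ and has bounded residue. These poles contribute $O(C^{O(\eps)}(X/\N\fg)(\N\fg/Z)^{1/2})$ in total, which proves \eqref{eq:Psi}.
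\end{proof}

\begin{thebibliography}{GMPP}

\bibitem[ABC]{ABC} N. C. Ankeny, R. Brauer and S. Chowla, \emph{A note on the class-numbers of algebraic number fields}, Amer. J. Math. \textbf{78} (1956), 51--61.

\bibitem[BZ]{BZ} S. Baier and L. Zhao, \emph{Primes in quadratic progressions on average}, Math. Ann. \textbf{338} (2007), 963--982.

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem[DW]{DW} B. Datskovsky and D. J. Wright, \emph{Density of discriminants of cubic extensions}, J. Reine Angew. Math. \textbf{386} (1988), 116--138.

\bibitem[FI]{FI} E. Fouvry and H. Iwaniec, \emph{Low-lying zeros of dihedral $L$-functions}, Duke Math. J. \textbf{116} (2003), 189--217.

\bibitem[FHM]{FHM} M. Fr\k{a}czyk, G. Harcos and P. Maga, \emph{Counting bounded elements of a number field}, arXiv:1907.01116.

\bibitem[GMPP]{GMPP} L. Grimmelt, J. Merikoski, M. Pandey and A. Pascadi, \emph{Primes and the M\"obius function over quadratic polynomials}, arXiv:2610.41356.

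\bibitem[Gr]{Gr} R. P. Groenewegen, \emph{An arithmetic analogue of Clifford's theorem}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 143--156.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, AMS Colloquium Publications \textbf{53}, 2004.

\bibitem[KS]{KS} N. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. \textbf{36} (1999), 1--26.

\bibitem[Liu]{Liu} B. Liu, \emph{On the Extended Riemann Hypothesis for totally real and CM fields}, arXiv:2612.00545.

\bibitem[Mik]{Mik} H. Mikawa, \emph{On the sum of a prime and a square}, Tsukuba J. Math. \textbf{17} (1993), 299--310.

\bibitem[MP]{MP} S. J. Miller and R. Peckner, \emph{Low-lying zeros of number field $L$-functions}, J. Number Theory \textbf{132} (2012), 2866--2891; arXiv:1003.5336.

\bibitem[Mon]{Mon} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

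\bibitem[PZ]{PZ} A. Perelli and A. Zaccagnini, \emph{On the sum of a prime and a $k$-th power}, Izv. Math. \textbf{59} (1995), 189--204.

\end{thebibliography}

\end{document}
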